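\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Pre}{\mathsf{Preord}}
\newcommand{\DPre}{\mathbf{Preord}}
\newcommand{\Germ}{\mathbf{Germ}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\UC}{\mathsf{UC}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
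\newcommand{\V}{\mathsf V}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\up}{{\uparrow}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{Preorder Completeness for Full Directed First-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed first-order logic (dFOL), due to Laretto, Loregian and Veltri, is an intuitionistic logic over the simply typed $\lambda$-calculus whose equality is not symmetric. It is known to be complete for abstract directed doctrines, and for preorders when it is classical, has one sort and has no function types. We remove all three restrictions. One fixed doctrine, in which types are presheaves of preorders, function types are true exponentials and formulas are evaluated on germs, is complete for every countable theory, with no added axiom; the same holds at every infinite cardinality. The germs cannot be dropped, since validity in ordinary preorders or Kripke models is not even arithmetical. We also determine the logic of preorders internal to toposes. It is dFOL together with extensionality and a comprehension principle for nested case distinctions. This logic is strictly weaker than the one given by unique choice, and no finite set of schemes axiomatizes it.
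\end{abstract}

\maketitle

\section{Introduction}

Categorical logic offers two kinds of completeness theorem. Following Lawvere~\cite{Lawvere}, one can organize the syntax of a logic into a doctrine, and conclude that whatever holds in all doctrines is derivable. A theorem of the second kind says that the \emph{intended} models already suffice. Function types are the usual obstacle to such a theorem. If $A\To B$ denotes all functions, then the natural numbers can be characterized and completeness is lost. Henkin~\cite{Henkin} recovered it by letting $A\To B$ denote only some of the functions, which is no longer an exponential.

\paragraph{(Directed logic.)}
Laretto, Loregian and Veltri~\cite{LLV} introduced \emph{directed first-order logic} as a logic of preorders. Equality is replaced by a relation $s\le t$, read as ``$s$ rewrites to $t$'', and a discipline of variances keeps it from being symmetric. Their main theorem identifies dFOL as the internal language of \emph{directed doctrines}, and gives completeness of the first kind~\cite[Theorem~5.6, Corollary~5.8]{LLV}. They prove completeness of the second kind for a fragment: the logic is made classical, there is one base type, and function types are removed~\cite[Theorem~6.9]{LLV}. This leaves out, for instance, their theories of $\lambda$-terms and of domains.

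\paragraph{(Varying preorders.)}
We ask for a preorder semantics of the whole logic in which $A\To B$ is the true exponential. For this we let preorders vary, as presheaves or sheaves. Formulas can then be evaluated in two ways: on the stalks at chosen points, or in the internal logic of the topos where the types live. We find the valid entailments in both cases; see Figure~\ref{fig:overview}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l|l}
\textbf{Types} & \textbf{Formulas evaluated} & \textbf{Valid entailments}\\\hline
Presheaves of preorders & on germs & exactly dFOL\\
Sheaves of preorders & internally & exactly dFOL${}+\Ext+\EC$\\
Sheaves of posets & internally & exactly dFOL${}+\Ext+\UC$\\
Preorders, or presheaves of them & internally & not arithmetical
\end{tabular}
\caption{Preorder semantics with true exponentials. The principles $\Ext$, $\EC$ and $\UC$ are stated in Definition~\ref{def:principles}.}
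\label{fig:overview}
\end{figure}

\subsection{Contribution}
Theories below may be intuitionistic, with any number of possibly empty sorts, function symbols of any order, equations and axioms. The metatheory is ZFC.

\begin{itemize}[leftmargin=1.2em]
\item For each infinite cardinal $\kappa$ we give one doctrine of preorders for which dFOL is sound and complete over every theory with at most $\kappa$ symbols. A two-valued variant does the same for classical dFOL. Moreover, every syntactic doctrine embeds into a doctrine of this form, fully and faithfully on the base (Theorem~\ref{thm:main}). This strengthens both completeness theorems of~\cite{LLV}.
\item With function types, no recursively enumerable calculus is sound and complete for the original preorder doctrine, or for its Kripke or Boolean-valued versions (Theorem~\ref{thm:incomplete}).
\item We axiomatize the logic of preorders internal to toposes by extensionality $\Ext$ and \emph{explicit comprehension} $\EC$. Sheaves on topological spaces suffice. For posets, $\EC$ is replaced by unique choice $\UC$ (Theorem~\ref{thm:topos}).
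\item The principle $\EC$ involves terms of arbitrary nesting depth. We show that no bound on the depth is possible, so the logic of internal preorders has no axiomatization by finitely many schemes (Theorem~\ref{thm:depth}, Corollary~\ref{cor:schemes}).
\end{itemize}

\subsection{Related work}
The closest work is~\cite{LLV}; a proof-relevant relative is studied in~\cite{LLVdi}. Abbadini and Guffanti~\cite{AG} prove G\"odel completeness for many-sorted Boolean doctrines, with models that preserve products and need not preserve exponentials. Moss and Icard~\cite{MI} prove completeness for inequalities between variable-free terms in full type hierarchies over certain preorders.

For equational $\lambda$-theories, Mitchell and Moggi~\cite{MitchellMoggi} obtain completeness with Kripke models whose function types are subobjects of exponentials. Awodey~\cite{Awodey} and Awodey and Rabe~\cite{AR} obtain true exponentials, over a space or poset built from the theory by a covering theorem for toposes. Section~\ref{sec:interpretation} is an ordered counterpart, with an elementary proof and a fixed poset. The idea of taking types from one topos and truth values from another, so that function extensionality fails, appears in the modal semantics of Awodey, Kishida and Kotzsch~\cite{AKK}. Our use of prime theories is the standard one for Kripke semantics~\cite{Kripke}.

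Awodey and Butz~\cite{AB} give topological completeness for first-order logic with ordinary equality over the $\lambda$-calculus, and point out the obstruction coming from G\"odel incompleteness. The poset half of Theorem~\ref{thm:topos} is an ordered version of their Theorem~B. (The rules in their preprint do not list unique choice; by Example~\ref{ex:noEC}, some such principle must be understood.) The preorder half needs a different argument, because the equality of the carrier cannot be expressed in dFOL and unique choice is unsound. It uses a syntactic site in the style of~\cite{Palmgren,Coquand}, the treatment of binding of Fiore, Plotkin and Turi~\cite{FPT}, and the reflection and reification maps of normalization by evaluation~\cite{BS,ADHS}.

\subsection{Structure of the paper}
Section~\ref{sec:syntax} recalls the logic and states the three principles. Section~\ref{sec:semantics} defines the doctrines and gives separating examples. Section~\ref{sec:interpretation} interprets types by rewriting, and Section~\ref{sec:completeness} deduces the main theorem. Section~\ref{sec:topos} treats preorders internal to a topos, and Section~\ref{sec:conclusion} lists what remains open. Two technical arguments are carried out in the appendices.

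\section{Syntax of Directed Logic}\label{sec:syntax}

We use the system of~\cite[Section~2]{LLV}. Types are generated from base types by $\top$, $\times$ and $\To$. Terms are simply typed $\lambda$-terms over a set of function symbols, with application written $f\cdot x$. Term equality in a context is the least substitutive congruence containing $\beta\eta$ and a given set of equations. Equal terms are interchangeable in formulas.

A \emph{polarized context} $[\Theta\mid\Delta\mid\Gamma]$ lists negative, dinatural and positive variables. The atomic formulas are $s\le t$ and $P(s\mid t)$, with $s$ over $\Theta,\Delta$ and $t$ over $\Gamma,\Delta$. Formulas are closed under $\top,\bot,\land,\lor,\To$ and under quantifiers $\exists^p,\forall^p$ of each variance $p$. The antecedent of an implication is formed in $[\Gamma\mid\Delta\mid\Theta]$. A \emph{theory} $\Sigma$ consists of symbols (base types, function symbols and predicate symbols), equations, and entailments taken as axioms.

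\subsection{Rules}
The calculus has the usual structural rules, substitution respecting variances, and the usual rules for $\top,\bot,\land,\lor,\exists^p,\forall^p$. The rule (\textsf{upgrade}) moves a dinatural variable to $\Theta$ or $\Gamma$ whenever the resulting entailment is well formed. The two remaining rules can be used in both directions:
\[
\frac{[\Theta\mid\Delta,z\mid\Gamma]\ \ \Phi\vdash\varphi(z,z)}
     {[\Theta,a\mid\Delta\mid\Gamma,b]\ \ a\le b,\Phi\vdash\varphi(a,b)}\ (\le)
\qquad
\frac{[\,\bullet\mid\Delta,\Theta,\Gamma\mid\bullet\,]\ \ \psi,\Phi\vdash\varphi}
     {[\Theta\mid\Delta\mid\Gamma]\ \ \Phi\vdash\psi\To\varphi}\ (\To)
\]
Here $\bullet$ is the empty context, and $a,b,z$ do not occur in $\Phi$. By \emph{classical} dFOL we mean this whole system with double-negation elimination.

We write $\Phi\vdash_\Delta\varphi$ for derivability in $[\,\bullet\mid\Delta\mid\bullet\,]$, and $s\simeq t$ for $s\le t\land t\le s$. We also write $\simeq$ for the symmetric part of any preorder.

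\begin{lem}[Derived rules, cf.\ {\cite[Section~3]{LLV}}]\label{lem:derived}\leavevmode
\begin{enumerate}
\item $[\Theta\mid\Delta\mid\Gamma]\ \Phi\vdash\varphi$ is derivable iff $\Phi\vdash_{\Theta,\Delta,\Gamma}\varphi$.
\item The relations $\vdash_\Delta$ obey the rules of many-sorted intuitionistic logic with contexts, for quantifiers of all three variances.
\item Provably, $\le$ is a preorder, terms are monotone, and $P(s\mid t)$ is antitone in $s$ and monotone in $t$.
\item $a\simeq b,\varphi(a)\vdash_{\Delta,a,b}\varphi(b)$ for every formula $\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is substitution in one direction and (\textsf{upgrade}) in the other, and (2) follows from it. Reflexivity comes from applying $(\le)$ upwards to $a\le b\vdash a\le b$. If $z$ is positive in $\varphi(z)$, applying $(\le)$ to $\varphi(a)\To\varphi(b)$ gives $a\le b,\varphi(a)\vdash\varphi(b)$. If $z$ is negative, use $\varphi(b)\To\varphi(a)$. This covers predicates, and also transitivity, with $\varphi(z):=c\le z$. For terms, apply $(\le)$ to $t(a)\le t(b)$. Item (4) follows from (2) and (3) by induction on $\varphi$.
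\end{proof}

We can therefore take all free variables to be dinatural, and we omit the variances of quantifiers.

\subsection{Principles for function types}

\begin{defi}[Conditional terms]\label{def:conditional}
\emph{Conditional terms} are generated, with the evident typing, by
\[
e::=x\ \mid\ t[e_1,\dots,e_n]\ \mid\ \Lambda x.e\ \mid\ \ite{\varphi}{e}{e'}\ \mid\ \fail .
\]
Here $t$ is an ordinary term in context $z_1,\dots,z_n$ with $n\ge0$, $\varphi$ is any formula, and $\fail$ has any type. The \emph{depth} of $e$ is the largest number of nested $\Lambda$'s in it. Conditional terms are not added to the language. They only index the formulas $e\downarrow y$, read as ``$e$ has value $y$'':
\begin{align*}
x\downarrow y&\ :=\ x\simeq y, \qquad\qquad \fail\downarrow y\ :=\ \bot,\\
t[e_1,\dots,e_n]\downarrow y&\ :=\ \exists z_1\dots z_n.\ \textstyle\bigwedge_i(e_i\downarrow z_i)\land t\simeq y,\\
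(\Lambda x.e)\downarrow y&\ :=\ \forall x.\ e\downarrow(y\cdot x),\\
(\ite{\varphi}{e}{e'})\downarrow y&\ :=\ (\varphi\land e\downarrow y)\lor(\neg\varphi\land e'\downarrow y).
\end{align*}
\end{defi}

\begin{defi}[Extensionality, unique choice, explicit comprehension]\label{def:principles}
For a formula $\theta(x,y)$ with $x:A$, $y:B$ and any parameters, put
\[
\Fun(\theta):=(\forall x\,\exists y.\,\theta(x,y))\land\forall x\,x'\,y\,y'.\,\bigl(x\le x'\land\theta(x,y)\land\theta(x',y')\To y\le y'\bigr).
\]
We consider the following entailments, at all types:
\begin{align*}
(\Ext)\qquad&\forall x.\ f\cdot x\le g\cdot x\ \vdash\ f\le g,\\
(\UC)\qquad&\Fun(\theta)\ \vdash\ \exists(f:A\To B).\ \forall x.\ \theta(x,f\cdot x).
\end{align*}
\emph{Explicit comprehension} $\EC$ consists of the instances of $\UC$ in which $\theta$ is $e\downarrow y$ for a conditional term $e$. The depth of such an instance is the depth of $e$.
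\end{defi}

\section{Doctrinal Semantics}\label{sec:semantics}

For a topos $\E$, the category $\Pre(\E)$ of internal preorders and monotone maps is cartesian closed. The exponential $[A,B]\subseteq B^A$ is the object of \emph{all} monotone maps, ordered pointwise.

\begin{defi}[Doctrines of preorders]\label{def:doctrine}
Let $G:\E\to\F$ be a functor between toposes that preserves finite limits. The doctrine $\DPre(G)$ has base $\Pre(\E)$. Its fibre over $(\Theta\mid\Delta\mid\Gamma)$ consists of the up-closed subobjects of
\[G\Theta^\op\times G\Delta^\op\times G\Delta\times G\Gamma ,\]
with $\alpha\le\beta$ iff $\alpha(n,d,d,p)$ implies $\beta(n,d,d,p)$ in $\F$. Reindexing along $(\eta\mid\delta\mid\rho)$ sends $\alpha$ to $\alpha(\eta(n,d'),\delta(d'),\delta(d),\rho(p,d))$. We write $\DPre(\E)$ when $G$ is the identity of $\E$.
\end{defi}

Thus $\DPre(\Set)$ is the doctrine of~\cite[Example~4.10]{LLV}. As in that example, predicates that entail each other are not identified.

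\begin{defi}[Models]\label{def:model}
A \emph{structure} in $\DPre(G)$ assigns preorders in $\E$ to base types, monotone maps to function symbols, and an up-closed subobject of $G\sem{A}^\op\times G\sem{B}$ to each predicate symbol with argument types $A,B$. Types and terms are interpreted by the cartesian closed structure of $\Pre(\E)$. Applying $G$ gives a first-order structure in $\F$ with one sort for each type. Formulas are interpreted there as usual, with $\le$ as the order.

The structure is a \emph{model} of $\Sigma$ if the axioms hold and the two sides of each equation denote $\simeq$-equivalent maps, as in~\cite[Figure~2]{LLV}. It is \emph{strict} if these maps are equal, and \emph{posetal} if all base types denote posets. In a posetal model all types denote posets, so the model is strict.
\end{defi}

\begin{prop}[Soundness]\label{prop:sound}
$\DPre(G)$ is a directed doctrine. Every entailment derivable in $\Sigma$ holds in every model of $\Sigma$ in $\DPre(G)$.
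\end{prop}
\begin{proof}
Define meets and joins pointwise, let directed equality be the order, and put
\[(\psi\To\varphi)(n,d',d,p):=\psi(p,d,d',n)\To\varphi(n,d',d,p).\]
Use the quantifiers of $\F$, placing a bound dinatural variable in both of its slots. These operations preserve up-closedness and commute with reindexing. On the diagonal $d'=d$, where entailment is tested, they are the ordinary operations of $\F$. So every rule except $(\le)$ becomes a rule of intuitionistic logic, and (\textsf{upgrade}) becomes trivial. Rule $(\le)$ holds downwards because $\varphi(a,a)$ and $a\le b$ imply $\varphi(a,b)$, and upwards by reflexivity. These are the adjunctions required in~\cite[Definition~4.8]{LLV}. The reindexing in the no-dinatural-variance condition~\cite[Definition~4.5]{LLV} only rearranges factors, so it is bijective. Finally, composition, pairing and currying preserve $\simeq$. Hence equal terms denote equivalent maps, which no predicate distinguishes.
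\end{proof}

A strict model induces a morphism from the syntactic doctrine $\Syn(\Sigma)$ to $\DPre(G)$, that is, a model in the sense of~\cite[Definition~5.5]{LLV}.

\subsection{Examples of directed doctrines}
We begin with the doctrines used in the main theorem. They do not depend on any syntax.

\begin{defi}[Germ doctrines]\label{def:germ}
Let $K$ be a poset and $\kappa$ an infinite cardinal. Put
\[I:=(K\sqcup\{\infty\})\times\kappa,\qquad I_k:=\{j\in K\mid j\le k\}\times\kappa\quad(k\in K),\]
and let $W$ be the poset of finite subsets of $I$. Define $G:\Set^W\to\Set^K$ by
\[(GX)(k):=\operatorname*{colim}_{w\in W,\ w\subseteq I_k}X(w).\]
The colimits are filtered, so $G$ preserves finite limits. We set $\Germ(K,\kappa):=\DPre(G)$.
\end{defi}

Functors $W\to\Set$ are the same as sheaves on the power set of $I$ with its Scott topology, and $(GX)(k)$ is the set of germs at the point $I_k$. Formulas are evaluated on germs by Kripke forcing over $K$. When $K=1$, this is ordinary two-valued satisfaction.

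The next three examples show that the first three logics of Figure~\ref{fig:overview} are distinct.

\begin{exa}[dFOL does not prove $\Ext$]\label{ex:noExt}
Let $G:\Set^\omega\to\Set$ be the colimit functor. Let $A$ be constantly the discrete set $\mathbb N$. Let $B(m):=\mathbb N\times\{0,1\}$, whose only strict inequalities are $(n,0)<(n,1)$ for $n<m$. The maps $f:=(-,0)$ and $g:=(-,1)$ satisfy $\forall x.\,f\cdot x\le g\cdot x$ in the colimit, but $f\le g$ holds in no $[A,B](m)$.
\end{exa}

\begin{exa}[$\Ext$ does not prove $\EC$]\label{ex:noEC}
Let $G:\Set^{0\to1}\to\Set$ be evaluation at $0$. Take $A:=(\emptyset\to1)$ and $B:=(\emptyset\to\emptyset)$. Every type denotes a subterminal object, so $\Ext$ holds. Both $GA$ and $G[A,B]$ are empty, so $\EC$ fails for $e:=\fail$.
\end{exa}

\begin{exa}[$\Ext+\EC$ does not prove $\UC$]\label{ex:noUC}
We will see in Lemma~\ref{lem:toposound} that $\Ext$ and $\EC$ hold in $\DPre(\Set^{0\to1})$. Let $A:=(\{a,a'\}\to1)$, ordered discretely. Let $B$ be constantly $\{a,a'\}$, discrete at stage $0$ and indiscrete at stage $1$. Let $h:B\to A$ be the identity at stage $0$. Then $\Fun(h(y)\simeq x)$ holds, but $h$ has no section.
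\end{exa}

\section{Interpretation}\label{sec:interpretation}

Fix a theory $\Sigma$ with at most $\kappa$ symbols, and a stock of $\kappa$ variables of each type. A term or formula is \emph{over} a set $V$ if its free variables lie in $V$. A \emph{rewrite rule} is a pair $(l,r)$ of terms of the same type; there are $\kappa$ of them. In this section $I$ is a set, $W$ is its poset of finite subsets, and $\ell$ is any surjection from $I$ onto the rewrite rules.

\begin{defi}[Rewriting presheaves]\label{def:rewriting}
For $w\in W$, let $\Delta_w$ be the context of variables free in the rules $\ell(w)$. Let $\sqsubseteq_w$ be the least preorder on terms over $\Delta_w$ containing term equality in context $\Delta_w$ and the pairs
\[\bigl(c[l/z],\ c[r/z]\bigr)\qquad\text{for }(l,r)\in\ell(w)\text{ and }c\text{ over }\Delta_w,z .\]
Let $T_A(w)$ be the poset reflection of $\sqsubseteq_w$ on the terms of type $A$.
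\end{defi}

Substitution avoids capture, and the variables of a rule are never instantiated. In particular a rule cannot act on a bound variable. This is why the construction does not force $\Ext$.

For each variable $x$, fix an index $i_x$ with $\ell(i_x)=(x,x)$, and write $w_x:=w\cup\{i_x\}$.

\begin{lem}[Properties of rewriting]\label{lem:rewriting}\leavevmode
\begin{enumerate}
\item If $s\sqsubseteq_w s'$ and $t$ is over $\Delta_w,z$, then $t[s/z]\sqsubseteq_w t[s'/z]$.
\item Let $\sigma$ substitute terms over $\Delta_v$ for the variables $\Delta_w$, with $l\sigma\sqsubseteq_v r\sigma$ for all $(l,r)\in\ell(w)$. Then $s\sqsubseteq_w t$ implies $s\sigma\sqsubseteq_v t\sigma$.
\item If $f,g:A\To B$ are over $\Delta_w$ and $x:A$ is not in $\Delta_w$, then $f\sqsubseteq_w g$ iff $f\cdot x\sqsubseteq_{w_x}g\cdot x$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat generating pairs, and term equality is preserved in each case. For (1), replace $c$ by $t[c/z]$. For (2), apply (1) to $l\sigma\sqsubseteq_v r\sigma$ and $c\sigma$, with $z$ fresh.

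In (3), the forward direction follows from (1) and (2). For the converse we show that $s\sqsubseteq_{w_x}t$ implies $\lambda x.s\sqsubseteq_w\lambda x.t$, and then use $\eta$. The rule $(x,x)$ generates only trivial pairs. Any other rule $(l,r)$ lies in $\ell(w)$, so $x$ is not free in it. Hence $\lambda x.(c[l/z])$ is $(\lambda x.c)[l/z]$, and likewise for $r$.
\end{proof}

By (2), each $T_A$ is a functor from $W$ to posets. By (1), each term acts on these functors by substitution, monotonically and naturally.

\begin{thm}[Rewriting computes exponentials]\label{thm:exponentials}
The assignment $A\mapsto T_A$ is a full and faithful cartesian closed functor from the category of types and terms modulo equality to $\Pre(\Set^W)$.
\end{thm}
\begin{proof}
By $\beta\eta$ and Lemma~\ref{lem:rewriting}(1), $T_\top=1$ and $T_{A\times B}\cong T_A\times T_B$. An element of $[T_A,T_B](w)$ is a natural family of monotone maps $F_v:T_A(v)\to T_B(v)$ for $v\supseteq w$, and these families are ordered pointwise. The comparison map $T_{A\To B}(w)\to[T_A,T_B](w)$ sends $f$ to $f\cdot(-)$. It preserves order by Lemma~\ref{lem:rewriting}(1) and reflects it by (3). We show that it is surjective.

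Let $F$ be given. For a variable $x:A$ outside $\Delta_w$, choose a term $t$ representing $F_{w_x}(x)$ and put $f_x:=\lambda x.t$, which is over $\Delta_w$. We claim that
\begin{equation}\label{eq:generic}
F_v(s)=f_x\cdot s\qquad\text{whenever }v\supseteq w,\ x\notin\Delta_v,\ s\in T_A(v).
\end{equation}
Extend $v_x$ to $v'$ by two indices labelled $(x,s)$ and $(s,x)$. Then $x=s$ in $T_A(v')$. By naturality, the image of $F_v(s)$ in $T_B(v')$ is
\[F_{v'}(s)=F_{v'}(x)=f_x\cdot x=f_x\cdot s .\]
The substitution $[s/x]$ fixes the rules in $\ell(v)$ and turns the three new rules into $(s,s)$. By Lemma~\ref{lem:rewriting}(2) it gives a retraction of $T_B(v)\to T_B(v')$. So this map is injective, which proves~\eqref{eq:generic}.

Let $x':A$ be another variable outside $\Delta_w$. Taking $v=w_{x'}$ and $s=x'$ in~\eqref{eq:generic} gives $f_{x'}\cdot x'=f_x\cdot x'$. By Lemma~\ref{lem:rewriting}(3), $f_x=f_{x'}$ in $T_{A\To B}(w)$. Every $\Delta_v$ omits some variable of type $A$, so this common element is sent to $F$.

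Finally, maps $T_A\to T_B$ are the elements of $[T_A,T_B](\emptyset)\cong T_{A\To B}(\emptyset)$. These are the closed terms of type $A\To B$ modulo equality, so the functor is full and faithful.
\end{proof}

Interpret each base type $A$ by $T_A$, and each function symbol by its action on terms. By the theorem, up to the canonical isomorphisms, $\sem A=T_A$ for \emph{every} type and every term acts by substitution. In particular the equations of $\Sigma$ hold.

\section{Preorder completeness for full dFOL}\label{sec:completeness}

It remains to choose $\ell$ so that germs agree with derivability. For a set $S$ of formulas over $V$, write $S\vdash_V\varphi$ if $\Phi\vdash_\Delta\varphi$ in $\Sigma$ for some finite $\Phi\subseteq S$ and $\Delta\subseteq V$. Call $V$ \emph{sparse} if it omits $\kappa$ variables of each type.

\begin{defi}[Worlds]
A \emph{world} is a pair $(V,S)$, with $V$ sparse and $S$ a set of formulas over $V$, such that: $S$ is closed under $\vdash_V$; $\bot\notin S$; if $\psi\lor\chi\in S$ then $\psi\in S$ or $\chi\in S$; and if $\exists x.\psi\in S$ then $\psi(c)\in S$ for some $c\in V$. Worlds are ordered by inclusion in both components.
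\end{defi}

\begin{lem}[Lindenbaum]\label{lem:lindenbaum}
If $V$ is sparse, $S$ and $\varphi$ are over $V$, and $S\nvdash_V\varphi$, then some world extending $(V,S)$ omits $\varphi$.
\end{lem}
\begin{proof}
Choose a sparse $V^+\supseteq V$ with $\kappa$ new variables of each type. Assign distinct new variables $c_{\exists x.\psi}$, of the type of $x$, to the existential formulas over $V^+$. Consider the extensions $(V',S')$ of $(V,S)$ such that $V'\subseteq V^+$, $S'$ is over $V'$, $S'\nvdash_{V'}\varphi$, and $\psi(c_{\exists x.\psi})\in S'$ whenever $c_{\exists x.\psi}\in V'$. By Zorn's lemma there is a maximal one. The rules for cut, $\bot$ and $\lor$ give the first three conditions on a world.

Suppose that $\exists x.\psi\in S'$ and that its variable $c$ is not in $V'$. By the rule for $\exists$, adding $c$ and $\psi(c)$ keeps $\varphi$ underivable, contradicting maximality. So $c\in V'$ and $\psi(c)\in S'$.
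\end{proof}

\begin{defi}[Saturated families]\label{def:saturated}
An increasing family of worlds $(V_k,S_k)_{k\in K}$ is \emph{saturated} if it meets the following demands, for all $k$ and all formulas over $V_k$:
\begin{itemize}[leftmargin=1.2em]
\item if $(\psi\To\chi)\notin S_k$, then $\psi\in S_j$ and $\chi\notin S_j$ for some $j\ge k$;
\item if $(\forall x.\psi)\notin S_k$, then $\psi(c)\notin S_j$ for some $j\ge k$ and $c\in V_j$.
\end{itemize}
\end{defi}

A world $(V,S)$ has at most $\kappa$ demands, and each is met by a larger world. For the first kind, apply Lemma~\ref{lem:lindenbaum} to $(V,S\cup\{\psi\})$ and $\chi$. For the second, apply it to $(V\cup\{c\},S)$ and $\psi(c)$, with $c$ fresh.

\begin{thm}[Model existence lemma]\label{thm:existence}
For every saturated family $(V_k,S_k)_{k\in K}$ there is a posetal model of $\Sigma$ in $\Germ(K,\kappa)$ such that the germs at $k$ are classes of terms over $V_k$, and
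\[k\Vdash\varphi\iff\varphi\in S_k\qquad\text{for every }\varphi\text{ over }V_k,\]
where each variable denotes its own germ.
\end{thm}
\begin{proof}
Let $R_k:=\{(s,t)\mid(s\le t)\in S_k\}$. This set is nonempty and has size at most $\kappa$. Choose $\ell$ mapping each $\{k\}\times\kappa$ onto $R_k$, and $\{\infty\}\times\kappa$ onto all rewrite rules. The family is increasing, so $\ell(I_k)=R_k$. Interpret types and terms as in Section~\ref{sec:interpretation}.

The contexts $\Delta_w$ with $w\subseteq I_k$ have union $V_k$, since $(x,x)\in R_k$ for $x\in V_k$. So the germs at $k$ are represented by the terms over $V_k$, and $[s]\le[t]$ iff $s\sqsubseteq_w t$ for some finite $w\subseteq I_k$. This holds iff $(s\le t)\in S_k$. Indeed, if $(s\le t)\in S_k$ then $(s,t)$ is itself a rule in $\ell(I_k)$. Conversely, by Lemma~\ref{lem:derived}(3), $R_k$ is a preorder containing the generating pairs of each such $\sqsubseteq_w$.

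Let $P$ hold of $([s],[t])$ at $k$ iff $P(s\mid t)\in S_k$. This is well defined and up-closed by Lemma~\ref{lem:derived}(3), and it persists as $k$ grows. We now have the displayed equivalence for atomic formulas, and proceed by induction on the number of logical symbols. The cases $\top,\bot,\land,\lor,\exists$ follow from the definition of a world. An implication or universal formula in $S_k$ is forced at $k$, because every $S_j$ with $j\ge k$ contains it and is deductively closed. If it is not in $S_k$, saturation shows that it is not forced.

Each $S_k$ is closed under all substitution instances of the axioms of $\Sigma$ over $V_k$, so the axioms hold.
\end{proof}

We write $\kappa^{<\omega}$ for the tree of finite sequences in $\kappa$.

\begin{thm}[Completeness and representation]\label{thm:main}
Let $\kappa$ be an infinite cardinal and $\Sigma$ any theory with at most $\kappa$ symbols.
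\begin{enumerate}
\item An entailment is derivable from $\Sigma$ in dFOL iff it holds in every model of $\Sigma$ in $\Germ(\kappa^{<\omega},\kappa)$.
\item An entailment is derivable from $\Sigma$ in classical dFOL iff it holds in every model of $\Sigma$ in the two-valued doctrine $\Germ(1,\kappa)$.
\item For some poset $K$ there is a morphism $\Syn(\Sigma)\to\Germ(K,\kappa)$ that is full and faithful on the base and reflects the order of every fibre.
\end{enumerate}
In (1) and (2) it is enough to consider posetal models.
\end{thm}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. In (2) formulas are evaluated in $\Set$, so double-negation elimination is also sound.

Take an underivable entailment, written as $\Phi\nvdash_\Delta\varphi$ by Lemma~\ref{lem:derived}(1). Lemma~\ref{lem:lindenbaum} gives a world extending $(\Delta,\Phi)$ that omits $\varphi$. By Theorem~\ref{thm:existence}, any saturated family containing this world yields a posetal countermodel.

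For (1), put this world at the root of $\kappa^{<\omega}$. Recursively, label the $\kappa$ children of each node with larger worlds that together meet its demands, allowing repetitions.

For (2), add double-negation elimination to $\Sigma$. Then $\psi\lor(\psi\To\chi)$ and $(\forall x.\psi)\lor\exists x.\neg\psi$ are derivable, as is $\chi\vdash\psi\To\chi$. Hence every world meets its own demands, and is a saturated family indexed by $1$.

For (3), let $K$ be the poset of all worlds. The resulting model refutes every underivable entailment, and its base functor is that of Theorem~\ref{thm:exponentials}.
\end{proof}

By~\cite[Theorem~5.6]{LLV}, every small directed doctrine is equivalent to one of the form $\Syn(\Sigma)$. So (3) represents all of them inside doctrines of preorders. Without function types the germs can be eliminated, which extends~\cite[Theorem~6.9]{LLV} in its original semantics.

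\begin{cor}[Theories without function types]\label{cor:firstorder}
In the calculus without function types, with any number of sorts, an entailment is derivable from $\Sigma$ iff it holds in all models in $\DPre(\Set^{\kappa^{<\omega}})$. It is classically derivable iff it holds in all models in $\DPre(\Set)$.
\end{cor}
\begin{proof}
Delete the clauses for function types from the construction above. Since $G$ preserves finite products, applying it to a countermodel in $\Germ(K,\kappa)$ gives a countermodel in $\DPre(\Set^K)$.
\end{proof}

\section{The logic of preorders in a topos}\label{sec:topos}

We now take $G$ to be the identity. First we show that Corollary~\ref{cor:firstorder} cannot be extended to function types by adding effective rules.

\begin{thm}[Failure of axiomatizability]\label{thm:incomplete}
Let $\mathcal C$ be a nonempty class of nondegenerate Grothendieck toposes, each of them Boolean or locally connected. In a suitable finite language, the set of entailments valid in $\DPre(\E)$ for all $\E\in\mathcal C$ is not arithmetical. This applies to $\{\Set\}$ and to the class of nondegenerate presheaf toposes.
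\end{thm}
\begin{proof}
In these toposes any union of complemented subobjects is complemented. In the locally connected case, this is because the complemented subobjects are the unions of connected components.

Take a base type $N$ and symbols $0,\suc,+,\times$. Let the sentence $\alpha$ say that $\le_N$ is symmetric and decidable, that $\suc$ is injective and omits $0$ up to $\simeq$, that $+$ and $\times$ satisfy their recursion equations up to $\simeq$, and that
\[\forall(f:N\To N).\ \bigl(f\cdot0\simeq0\land\forall x.(f\cdot x\simeq0\To f\cdot\suc x\simeq0)\bigr)\To\forall x.\,f\cdot x\simeq0 .\]
Let $\sigma$ be a sentence of first-order arithmetic, with equality read as $\simeq$. We claim that $\alpha\vdash\sigma$ is valid in $\DPre(\E)$ iff $\sigma$ is true. Tarski's undefinability theorem then finishes the proof.

Suppose that $\alpha$ holds in a structure. The subobject $U:=\bigcup_{n\in\mathbb N}\{x\mid x\simeq\suc^n0\}$ is complemented and closed under $\simeq$. So the map equal to $0$ on $U$ and to $\suc0$ elsewhere is monotone, and the last conjunct of $\alpha$ gives $U=\sem N$. Quantifiers over $N$ are therefore joins and meets over the numerals. Closed atomic formulas have their standard truth values. By induction, $\sigma$ has value $\top$ if it is true and $\bot$ if it is false.

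For true $\sigma$, apply this to an arbitrary structure after slicing $\E$ over the truth value of $\alpha$. For false $\sigma$, apply it to the discretely ordered natural numbers object, which satisfies $\alpha$.
\end{proof}

Over all toposes, or all topological spaces, the situation is different.

\begin{thm}[Completeness for internal preorders]\label{thm:topos}
Let $\Sigma$ be any theory.
\begin{enumerate}
\item An entailment is derivable in $\Sigma+\Ext+\EC$ iff it holds in every model of $\Sigma$ in $\DPre(\E)$, for every topos $\E$.
\item An entailment is derivable in $\Sigma+\Ext+\UC$ iff it holds in every posetal model of $\Sigma$ in $\DPre(\E)$, for every topos $\E$.
\end{enumerate}
In each case there are a topological space $X$ and one such model in $\DPre(\Sh(X))$ that validates exactly the derivable entailments.
\end{thm}

\begin{lem}[Soundness of the principles]\label{lem:toposound}
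$\Ext$ and $\EC$ hold in every structure in $\DPre(\E)$, and $\UC$ holds in every posetal one.
\end{lem}
\begin{proof}
We argue in the internal logic of $\E$. The principle $\Ext$ is the definition of the order on $[A,B]$. If $B$ is a poset, then $\Fun(\theta)$ says that $\theta$ is the graph of a monotone map, which gives $\UC$.

For $\EC$, we give each conditional term $e:B$ in context $\Delta$ a partial map $\sem e:\sem\Delta\rightharpoonup\sem B$, not necessarily monotone. Variables are projections, $t[\vec e\,]$ is a composite, and $\fail$ is nowhere defined. A conditional is the union of two partial maps restricted to the disjoint subobjects $\varphi$ and $\neg\varphi$. Finally, $\sem{\Lambda x.e}(\delta)$ is defined when $x\mapsto\sem e(\delta,x)$ is total and monotone, and is then that map.

By induction, $e\downarrow y$ holds iff $\sem e$ is defined and $\sem e\simeq y$. In the case of $\Lambda$ one uses that a map pointwise equivalent to a monotone map is monotone. So $\Fun(e\downarrow y)$ says that $\sem{\Lambda x.e}$ is defined, and its value is the required $f$.
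\end{proof}

\subsection{The generic structure}
For completeness, assume that $\Sigma$ contains $\Ext$.

\begin{defi}[Site of conditions]\label{def:site}
The objects of $\mathbb S$ are pairs $(\Delta;\varphi)$ of a context and a formula over it. A morphism $(\Delta';\varphi')\to(\Delta;\varphi)$ is a type-preserving function $\rho$ from the variables of $\Delta$ to those of $\Delta'$ with $\varphi'\vdash_{\Delta'}\varphi\rho$. A \emph{basic cover} is, up to isomorphism, a finite family of projections $(\Delta,\Delta_i;\varphi_i)\to(\Delta;\varphi)$ such that $\varphi\vdash_\Delta\bigvee_i\exists\Delta_i.\varphi_i$.
\end{defi}

The category $\mathbb S$ has terminal object $(\bullet;\top)$, and pullbacks given by pushing out variables and conjoining formulas. Basic covers are closed under pullback and composition. So $\E:=\Sh(\mathbb S)$ is a coherent topos. Write $\ang{\Delta;\varphi}$ for the sheafified representable, and put $\V_A:=\ang{x:A;\top}$. Then $\ang{\Delta;\varphi}$ is a subobject of $\V_\Delta:=\prod_{(x:A)\in\Delta}\V_A$, and $\ang{\Delta;\varphi}\times\V_A=\ang{\Delta,x:A;\varphi}$.

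A \emph{partition} of $\varphi$ is a finite family of pairwise inconsistent formulas over $\Delta$ whose disjunction is equivalent to $\varphi$. The following lemma is proved in Appendix~\ref{app:site}.

\begin{lem}[Properties of the site]\label{lem:site}\leavevmode
\begin{enumerate}
\item The map $\varphi\mapsto\ang{\Delta;\varphi}$ commutes with renamings, connectives and quantifiers, and $\ang{\Delta;\varphi}\subseteq\ang{\Delta;\psi}$ iff $\varphi\vdash_\Delta\psi$.
\item A map from $\ang{\Delta;\varphi}$ to a coproduct lands in a single summand on each piece of some partition of $\varphi$.
\item A map $\ang{\Delta;\varphi}\to\V_A$ is a variable of $\Delta$ on each piece of some partition of $\varphi$.
\end{enumerate}
\end{lem}

By (1), the formula $x\le y$ preorders $\V_A$. Let $M_A:=\V_A/{\simeq}$, with quotient map $v\mapsto[v]$. For a term $t$, the formula $t\simeq y$ induces a monotone map $t_M:M_\Delta\to M_A$. This assignment respects substitution and term equality. By Lemma~\ref{lem:derived}(4), each $\ang{\Delta;\varphi}$ descends to a subobject of $M_\Delta$, and by (1) this is the usual interpretation of $\varphi$ in the first-order structure $M$. Thus
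\begin{equation}\label{eq:M}
M\text{ validates exactly the entailments derivable in }\Sigma .
\end{equation}
By $\beta\eta$, $M_\top=1$ and $M_{A\times B}\cong M_A\times M_B$. By $\Ext$, application gives an order embedding $M_{A\To B}\to[M_A,M_B]$.

\begin{prop}[The posetal model]\label{prop:posetal}
If $\Sigma$ also contains $\UC$, then $M$ is a posetal model in $\DPre(\E)$.
\end{prop}
\begin{proof}
We must show that the last embedding is surjective. Let $F:\ang{\Delta;\varphi}\to[M_A,M_B]$. The map $\ang{\Delta,x:A;\varphi}\to M_B$ sending $(\delta,v)$ to $F(\delta)[v]$ is given by variables $z_i$ on some basic cover $(\Delta,x,\Delta_i;\varphi_i)$. Its graph is therefore defined by $\theta:=\bigvee_i\exists\Delta_i.(\varphi_i\land z_i\simeq y)$. Since $F(\delta)$ is monotone, $\Fun(\theta)$ holds at $[\delta]$, and $\UC$ gives a preimage of $F(\delta)$.
\end{proof}

\subsection{A model made of syntax trees}
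Now assume only $\Ext$ and $\EC$. Then $[M_A,M_B]$ may be too large. We replace each base type by a preorder of syntax trees with poset reflection $M_A$. Every map into such trees will be described by a conditional term.

\begin{defi}[Trees and their values]\label{def:trees}
Let $(\Tr_A)_A$ be the initial type-indexed family of objects of $\E$ with operations
\[\var:\V_A\to\Tr_A,\qquad\node_t:\Tr_{A_1}\times\dots\times\Tr_{A_n}\to\Tr_A,\qquad\lam:\Tr_B^{\V_A}\to\Tr_{A\To B},\]
with one $\node_t$ for each term $z_1:A_1,\dots,z_n:A_n\vdash t:A$. Initiality defines maps $\val$ from $\Tr_A$ to the power object of $M_A$:
\begin{align*}
\val(\var\,v)&:=\{[v]\},\\
\val(\node_t(\xi_1,\dots,\xi_n))&:=\{t_M(m_1,\dots,m_n)\mid m_i\in\val(\xi_i)\text{ for all }i\},\\
\val(\lam\,h)&:=\{f\in M_{A\To B}\mid\forall v.\ f\cdot[v]\in\val(h(v))\}.
\end{align*}
\end{defi}

To see that $\Tr$ exists, note that filtered colimits in $\E$ are computed pointwise, because basic covers are finite. Since $Y^{\V_A}(\Delta;\varphi)=Y(\Delta,x:A;\varphi)$, the functor $(-)^{\V_A}$ preserves them. So does the endofunctor $\mathsf F$ given by the coproduct of the domains of the operations. Hence $\Tr$ is the pointwise colimit of the chain $\Tr^0:=0$, $\Tr^{n+1}:=\mathsf F(\Tr^n)$.

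By induction on trees, using $\Ext$ for $\lam$, each tree has at most one value. Let $D_A\subseteq\Tr_A$ consist of the trees that have a value, and let $q:D_A\to M_A$ return it. The operations $\var$ and $\node_t$ restrict to $D$. The map $q$ is surjective, since $q(\var\,v)=[v]$.

\begin{lem}[Definability]\label{lem:definability}
For every map $\xi:\ang{\Delta;\varphi}\to\Tr_A$ there is a conditional term $e$ over $\Delta$ such that, internally, for all $\delta\in\ang{\Delta;\varphi}$ and $m\in M_A$,
\[m\in\val(\xi(\delta))\iff M\models(e\downarrow y)([\delta],m).\]
\end{lem}
\begin{proof}
The map $\xi$ factors through some $\Tr^n_A$. We argue by induction on $n$, for all $\Delta,\varphi,A$ at once. If $n=0$ then $\ang{\Delta;\varphi}$ is empty, and we take $\fail$.

Suppose that $e_1,\dots,e_k$ work on the pieces $\varphi_1,\dots,\varphi_k$ of a partition. Then
\[\ite{\varphi_1}{e_1}{(\cdots(\ite{\varphi_k}{e_k}{\fail})\cdots)}\]
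works on $\varphi$. So by Lemma~\ref{lem:site}(2) we may assume that $\xi$ lands in one summand of $\mathsf F(\Tr^{n-1})$. For the summand $\var$, Lemma~\ref{lem:site}(3) reduces us to a variable $x$ of $\Delta$, and we take $e:=x$. For $\node_t$, take $t[e_1,\dots,e_k]$ with the $e_i$ given by induction. For $\lam$, with $A=B\To C$, the map $\xi$ comes from a map $\ang{\Delta,x:B;\varphi}\to\Tr^{n-1}_C$. Induction gives $e'$ for that map, and we take $\Lambda x.e'$. In each case the clause of Definition~\ref{def:conditional} matches that of Definition~\ref{def:trees}.
\end{proof}

\begin{lem}[Abstraction]\label{lem:abstraction}
Internally, if $h:\V_A\to D_B$ is such that $q\circ h$ is monotone, then $\lam\,h\in D_{A\To B}$ and $q(\lam\,h)\cdot[v]=q(h(v))$ for all $v$.
\end{lem}
\begin{proof}
The objects $\ang{\Delta;\varphi}$ generate $\E$, so we may take $h$ to be a map $\ang{\Delta,x:A;\varphi}\to D_B$. Lemma~\ref{lem:definability} gives $e$ such that $(e\downarrow y)([\delta],[v],m)$ holds iff $m=q(h(\delta,v))$. So $\Fun(e\downarrow y)$ holds at $[\delta]$. By $\EC$ there is $f$ with $f\cdot[v]=q(h(\delta,v))$ for all $v$, and this $f$ is a value of $\lam\,h(\delta,-)$.
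\end{proof}

Put $\sem A:=D_A$ for base types, with $\xi\le\xi'$ iff $q(\xi)\le q(\xi')$. Interpret all other types by the cartesian closed structure of $\Pre(\E)$.

\begin{lem}[Reflection and reification]\label{lem:nbe}
There are maps $u_A:D_A\to\sem A$ and $d_A:\sem A\to D_A$ such that the maps $r_A:=q\circ d_A:\sem A\to M_A$ satisfy:
\begin{enumerate}
\item $r_A$ preserves and reflects the order;
\item $r_A\circ u_A=q$, so that $r_A$ is surjective;
\item $r$ commutes with pairing and projections, and $r(F)\cdot r(a)=r(F(a))$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on types and argue internally. At base types take identities. At $\top$, let $d$ be the nullary node of the unit term. At products put
\[u(\xi):=\bigl(u(\node_{\pi_1z}\xi),u(\node_{\pi_2z}\xi)\bigr),\qquad d(a,b):=\node_{\ang{z_1,z_2}}(da,db).\]
The claims then follow from $M_\top=1$ and $M_{A\times B}\cong M_A\times M_B$. At function types put
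\[u(\xi)(a):=u_B\bigl(\node_{z_1\cdot z_2}(\xi,d_Aa)\bigr),\qquad d(F):=\lam\bigl(v\mapsto d_BF(u_A\var\,v)\bigr).\]
By (2) for $B$ we have
\begin{equation}\label{eq:reflect}
r_B(u(\xi)(a))=q(\xi)\cdot r_A(a).
\end{equation}
So $u(\xi)$ is monotone, by (1) for $A$ and $B$. Since $r_A(u_A\var\,v)=[v]$, the map $v\mapsto r_BF(u_A\var\,v)$ is also monotone. By Lemma~\ref{lem:abstraction}, $d(F)$ lies in $D_{A\To B}$ and $r(F)\cdot[v]=r_BF(u_A\var\,v)$.

Given $a$, take $v$ with $[v]=r_A(a)$. Then $u_A\var\,v\simeq a$, so $r(F)\cdot r_A(a)=r_B(F(a))$. This is (3). By $\Ext$ and the surjectivity of $r_A$, we have $r(F)\le r(F')$ iff $r_B(F(a))\le r_B(F'(a))$ for all $a$, that is, iff $F\le F'$. This is (1). Finally, (3) and~\eqref{eq:reflect} give $r(u(\xi))\cdot r_A(a)=q(\xi)\cdot r_A(a)$ for all $a$, and $\Ext$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
Soundness follows from Proposition~\ref{prop:sound} and Lemma~\ref{lem:toposound}. For the converse, add the relevant principles to $\Sigma$. We first find a model in $\DPre(\E)$ that validates exactly the derivable entailments. In case (2) this is $M$, by~\eqref{eq:M} and Proposition~\ref{prop:posetal}.

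In case (1), interpret a function symbol $f$ by $u\circ\node_{f(z)}\circ d$. Then $r\circ\sem f=f_M\circ r$, so $\sem f$ is monotone. Interpret predicate symbols by pulling back from $M$ along $r$. By induction on terms, $r\circ\sem t=t_M\circ r$. Lemma~\ref{lem:nbe}(3) handles pairs, projections and application. For abstraction, we have for all $b$
\[r(\sem{\lambda x.t}(\vec a))\cdot r(b)=r(\sem t(\vec a,b))=t_M(r\vec a,rb)=(\lambda x.t)_M(r\vec a)\cdot r(b),\]
and we conclude by $\Ext$ and the surjectivity of $r$. Since $r$ reflects the order, the equations of $\Sigma$ hold up to $\simeq$. Since it is also surjective, induction on formulas shows that $\varphi$ holds at $\vec a$ iff it holds in $M$ at $r\vec a$. So this structure validates the same entailments as $M$, and~\eqref{eq:M} applies.

It remains to pass to a space. By Deligne's theorem~\cite[IX.11]{MM}, the coherent topos $\E$ has enough points. We use the covering theorem of Butz and Moerdijk~\cite{BM}, as stated in~\cite[Appendix]{AB}: for a Grothendieck topos $\E$ with enough points, there are a space $X$ and a geometric morphism $\Sh(X)\to\E$ whose inverse image is full and faithful and preserves exponentials and first-order logic. This functor preserves the objects $[A,B]$, and it preserves and reflects the validity of entailments. The image of our model is as required.
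\end{proof}

\begin{rem}[Strict equations]\label{rem:strict}
Theorem~\ref{thm:topos}(1) would be false if only strict models were allowed. Take $t:Y\to B$ with the equation $t(y)=t(y')$. Every strict model in $\DPre(\E)$ validates
\[\forall(x:A).\exists(y:Y).\top\ \vdash\ \exists(f:A\To B).\top,\]
by sending each $x$ to the unique value of $t$. Now work in $\Set^Q$, where $Q$ is the poset of subsets of $\{0,1\}$. Let $Y(s)=B(s)=s$, ordered indiscretely, let $t$ be the identity, and let $A$ be the image of $Y\to1$. This is a model in which the premise holds, but there is no map $A\to B$.
\end{rem}

\subsection{The depth of comprehension}
One might expect a single rule for definition by cases to do the work of $\EC$. The following theorem, proved in Appendix~\ref{app:depth}, excludes this.

\begin{thm}[No bound on depth]\label{thm:depth}
For every $d$ there is an instance of $\EC$, in a language without equations, that is not derivable from $\Ext$ and the instances of $\EC$ of depth at most $d$.
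\end{thm}

A \emph{scheme} is an entailment whose only symbols are base types and predicate symbols; variables of function type can play the role of function symbols. Its \emph{instances} arise by substituting types for base types, and formulas of the same variance, possibly with dinatural parameters, for predicate symbols. Each of $\Ext$ and $\UC$ is one scheme. For $\UC$, take $\theta:=P(\ang{x,y}\mid\ang{x,y})$.

\begin{cor}\label{cor:schemes}
The entailments valid in all doctrines $\DPre(\E)$ are not axiomatized over dFOL by finitely many schemes.
\end{cor}
\begin{proof}
Suppose that they were. By Theorem~\ref{thm:topos}(1), the schemes are derivable from $\Ext$ and finitely many instances of $\EC$, say of depth at most $d$. Substitution into a derivation preserves the rules, and sends instances of $\EC$ to instances of the same depth. So every valid entailment follows from $\Ext$ and instances of depth at most $d$. All of $\EC$ is valid, so this contradicts Theorem~\ref{thm:depth}.
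\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

The rules of~\cite{LLV} are complete as they stand for a fixed semantics in preorders with true exponentials, provided that formulas are evaluated on germs. If formulas are evaluated in the topos of types, the missing principles are exactly $\Ext$ and $\EC$.

We leave three questions open. The first is to axiomatize within dFOL the strict models in $\DPre(\E)$ of theories with equations, where Remark~\ref{rem:strict} shows that further principles appear. This issue does not affect Theorem~\ref{thm:main} or Theorem~\ref{thm:topos}(2). The second is whether the space in Theorem~\ref{thm:topos} can be chosen independently of the theory, for completeness over countable theories. By Theorem~\ref{thm:incomplete}, it could not be locally connected. The third is whether recording rewrite sequences in Definition~\ref{def:rewriting} yields a completeness theorem for the proof-relevant calculus of~\cite{LLVdi}.

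\begin{thebibliography}{99}
\bibitem{AG} M.~Abbadini and F.~Guffanti. The doctrinal G\"odel's completeness theorem and the type space functor. arXiv:2607.21115, 2026.
\bibitem{ADHS} T.~Altenkirch, P.~Dybjer, M.~Hofmann and P.~Scott. Normalization by evaluation for typed lambda calculus with coproducts. In \emph{LICS}, 2001.
\bibitem{Awodey} S.~Awodey. Topological representation of the $\lambda$-calculus. \emph{Math. Structures Comput. Sci.} 10:81--96, 2000.
\bibitem{AB} S.~Awodey and C.~Butz. Topological completeness for higher-order logic. \emph{J. Symbolic Logic} 65:1168--1182, 2000. Preprint arXiv:math/9707206.
\bibitem{AKK} S.~Awodey, K.~Kishida and H.-C.~Kotzsch. Topos semantics for higher-order modal logic. arXiv:1403.0020, 2014.
\bibitem{AR} S.~Awodey and F.~Rabe. Kripke semantics for Martin-L\"of's extensional type theory. \emph{Log. Methods Comput. Sci.} 7(3:18), 2011.
\bibitem{BS} U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{LICS}, 1991.
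\bibitem{BM} C.~Butz and I.~Moerdijk. Topological representation of sheaf cohomology of sites. \emph{Compositio Math.} 118:217--233, 1999.
\bibitem{Coquand} T.~Coquand. A completeness proof for geometrical logic. In \emph{Logic, Methodology and Philosophy of Science: Proceedings of the Twelfth International Congress}, 2005.
\bibitem{FPT} M.~Fiore, G.~Plotkin and D.~Turi. Abstract syntax and variable binding. In \emph{LICS}, 1999.
\bibitem{Henkin} L.~Henkin. Completeness in the theory of types. \emph{J. Symbolic Logic} 15:81--91, 1950.
\bibitem{Kripke} S.~Kripke. Semantical analysis of intuitionistic logic I. In \emph{Formal Systems and Recursive Functions}, North-Holland, 1965.
\bibitem{LLV} A.~Laretto, F.~Loregian and N.~Veltri. Doctrinal semantics of directed first-order logic. arXiv:2504.11225.
\bibitem{LLVdi} A.~Laretto, F.~Loregian and N.~Veltri. Di- is for directed: first-order directed type theory via dinaturality. arXiv:2409.10237.
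\bibitem{Lawvere} F.~W. Lawvere. Equality in hyperdoctrines and comprehension schema as an adjoint functor. In \emph{Applications of Categorical Algebra}, AMS, 1970.
\bibitem{MM} S.~Mac~Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem{MitchellMoggi} J.~C. Mitchell and E.~Moggi. Kripke-style models for typed lambda calculus. \emph{Ann. Pure Appl. Logic} 51:99--124, 1991.
\bibitem{MI} L.~S. Moss and T.~F. Icard. A completeness result for inequational reasoning in a full higher-order setting. arXiv:2202.08725, 2022.
\bibitem{Palmgren} E.~Palmgren. Constructive sheaf semantics. \emph{Math. Logic Quart.} 43:321--327, 1997.
\end{thebibliography}

\appendix

\section{Details for the site of conditions}\label{app:site}

\begin{proof}[Proof of Lemma~\ref{lem:site}]
(1) Subobjects of $\V_\Delta$ correspond to closed sieves on $(\Delta;\top)$. The sieve generated by $(\Delta;\psi)$ consists of the morphisms $\rho:(\Delta';\varphi')\to(\Delta;\top)$ with $\varphi'\vdash_{\Delta'}\psi\rho$. It is closed, by the rules for $\bot$, $\lor$ and $\exists$. This proves the claims on inclusions and renamings.

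For the logical operations, we check that the relation $\varphi\vdash_\Delta\psi$ satisfies the Kripke--Joyal clauses~\cite[VI.7]{MM} at the stage $(\Delta;\varphi)$. Every section of $\V_A$ is locally a variable, so the quantifier clauses need only range over variables. The clauses for $\top$ and $\land$ are immediate, and $\varphi\vdash\bot$ iff the empty family covers. If $\varphi\vdash\psi_1\lor\psi_2$, use the cover by the two objects $(\Delta;\varphi\land\psi_i)$. If $\varphi\vdash\exists x.\psi$, use the cover $(\Delta,x;\varphi\land\psi)$. The converses hold because the sieves are closed. A derivable implication or universal formula satisfies its clause by substitution. Conversely, the clause for $\psi\To\chi$ at $(\Delta;\varphi\land\psi)$ gives $\varphi\vdash\psi\To\chi$, and the clause for $\forall x.\psi$ at $(\Delta,x;\varphi)$ gives $\varphi\vdash\forall x.\psi$.

(2) There is a basic cover $(\Delta,\Delta_i;\varphi_i)$ whose $i$-th member lands in a single summand $Y_{j(i)}$. For each of the finitely many indices $j$ that occur, put $\chi_j:=\bigvee_{j(i)=j}\exists\Delta_i.\varphi_i$. By (1), $\ang{\Delta;\chi_j}$ is the union of the images of these members, so it lands in $Y_j$. Distinct summands are disjoint, so the $\chi_j$ form a partition, again by (1).

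(3) Suppose that two distinct variables define the same map on some $\ang{\Delta';\psi}$. Then they become equal on a basic cover. Projections do not identify variables, so that cover is empty and $\psi$ is inconsistent.

The given map is a variable $z_i$ on each member $(\Delta,\Delta_i;\varphi_i)$ of some basic cover, and we may discard the inconsistent members. Suppose that $z_i\in\Delta_i$. Its two copies then agree on the pullback $(\Delta,\Delta_i,\Delta_i';\varphi_i\land\varphi_i')$ of this member with itself, so $\varphi_i\land\varphi_i'$ is inconsistent. Substituting $\Delta_i$ for $\Delta_i'$ makes $\varphi_i$ inconsistent, a contradiction. Hence every $z_i$ lies in $\Delta$. For $z:A$ in $\Delta$, the map equals $z$ on $\chi_z:=\bigvee_{z_i=z}\exists\Delta_i.\varphi_i$. These formulas are pairwise inconsistent by the previous paragraph.
\end{proof}

\section{Details for the depth of comprehension}\label{app:depth}

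Let $p:K\to W$ be a monotone map of finite posets, and let $G:\Set^W\to\Set^K$ be precomposition with $p$. We define a structure $\mathcal M_p$ in $\DPre(G)$. It has a base type for each up-set of $W$, regarded as a subterminal object. Every type then denotes an up-set of $W$, and $\Ext$ holds trivially. It has a function symbol $A\to B$ whenever $\sem A\subseteq\sem B$, and a nullary predicate for each up-set of $K$.

For a conditional term $e:B$, let $|e|\subseteq p^{-1}\sem B$ be the up-set of $K$ on which $\exists y.\,e\downarrow y$ holds. Suppose that $e$ is over $\Delta,x:A$ and that $p(k)\in\sem\Delta$. Then $\Fun(e\downarrow y)$ holds at $k$ iff
\begin{equation}\label{eq:fun}
\up k\cap p^{-1}\sem A\subseteq|e| .
\end{equation}
The conclusion of $\EC$ says that $k\in|\Lambda x.e|$. This holds iff~\eqref{eq:fun} holds and $p(k)\in\sem{A\To B}$.

\begin{defi}[Good sets]
A set $C\subseteq K$ is \emph{$0$-good at $v\in W$} if it is a nonempty connected up-set contained in $p^{-1}(\up v)$. It is \emph{$(d+1)$-good at $v$} if, in addition, for every $v'\ge v$ it contains a set that is $d$-good at $v'$.
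\end{defi}

\begin{lem}\label{lem:good}
If every $\up k$ is $(d+1)$-good at $p(k)$, then $\mathcal M_p$ satisfies all instances of $\EC$ of depth at most $d$.
\end{lem}
\begin{proof}
Let $e:B$ be over $\Delta$, of depth at most $m$. We show by induction on $e$ that if $v\in\sem\Delta$ and $|e|$ contains a set $C$ that is $m$-good at $v$, then $v\in\sem B$.

This is clear for variables. It holds for $\fail$ because $C$ is nonempty. For $t[e_1,\dots,e_n]$ we have $C\subseteq|e_i|$ for all $i$, so $v\in\bigcap_i\sem{A_i}$, and the term $t$ shows that this set lies in $\sem B$. For a conditional, $C$ is connected and covered by the disjoint up-sets $\varphi$ and $\neg\varphi$. So it lies in one of them, and we use the corresponding branch. For $\Lambda x.e':A\To B'$, let $v'\ge v$ lie in $\sem A$. Then $C$ contains a set that is $(m-1)$-good at $v'$. That set lies in $|e'|$, so $v'\in\sem{B'}$. Hence $v\in\sem{A\To B'}$.

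Now assume~\eqref{eq:fun} with $e$ of depth at most $d$. For $v\ge p(k)$ in $\sem A$, the set $\up k$ contains a set that is $d$-good at $v$. That set lies in $|e|$, so $v\in\sem B$. Hence $p(k)\in\sem{A\To B}$.
\end{proof}

\begin{lem}\label{lem:bad}
If $\mathcal M_p$ satisfies $\EC$, then for all $m$, $k$ and $v\ge p(k)$, the set $\up k$ contains a set that is $m$-good at $v$.
\end{lem}
\begin{proof}
Let $N_v$ be the type $\up v\To(\up v\setminus\{v\})$, which denotes $\{w\mid w\not\le v\}$. We claim that if an up-set $U$ contains no set that is $m$-good at $v$, then $U\subseteq|g|$ for some closed conditional term $g:N_v$. For $U=\up k$ this gives $p(k)\not\le v$, which proves the lemma.

By $\EC$, it suffices to find a conditional term $e:\up v\setminus\{v\}$ over $x:\up v$ with $U\cap p^{-1}(\up v)\subseteq|e|$, and to put $g:=\Lambda x.e$. We use induction on $m$. If $m=0$, the intersection is empty and we take $\fail$.

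Otherwise let $C$ be a connected component of the intersection. It is not $m$-good at $v$, so for some $v'\ge v$ it contains no set that is $(m-1)$-good at $v'$. Induction gives $g_C:N_{v'}$ with $C\subseteq|g_C|$. Since $v\notin\sem{N_{v'}}$, there is a function symbol $f:\up v\times N_{v'}\to\up v\setminus\{v\}$. Applying it to $x$ and $g_C$ gives a conditional term $e_C$ with $C\subseteq|e_C|$. The components are finitely many disjoint up-sets, each named by a predicate. Nested conditionals on these predicates combine the $e_C$ into the required $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $n:=d+3$. Let $W$ be the poset generated by
\[v_n<\dots<v_1,\qquad v_i<s_i,\qquad s_i<a,\qquad s_i<b\qquad(1\le i\le n).\]
Consider finite bipartite graphs, with sides labelled $a$ and $b$ and with edges coloured $1,\dots,n$. Regard such a graph as a poset in which each edge lies below its two ends. Let $p$ send a vertex to its label, and an edge of colour $i$ to $s_i$. Up-sets are then subgraphs. Those inside $p^{-1}(\up v_i)$ use only colours at most $i$, and those inside $p^{-1}(\up s_i)$ use only colour $i$. We note two facts.
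\begin{enumerate}[label=(\alph*)]
\item For a vertex or edge $k$, the map $p$ restricts to an isomorphism $\up k\cong\up p(k)$. So $\up k$ is $m$-good at $p(k)$ for every $m$.
\item For $m\ge1$, a set that is $m$-good at $v_i$ or $s_i$ contains vertices of both sides. Being connected, it contains an edge.
\end{enumerate}

Let $H(0,i)$ be a single $a$-vertex. To form $H(m+1,i)$, take the disjoint union of $H(m,1),\dots,H(m,i)$ and a new $b$-vertex. Join the new vertex to one $a$-vertex of each $H(m,j)$ by an edge of colour $i$. Thus $H(m,i)$ is connected and uses only colours at most $i$.

\emph{Claim 1: $H(m,i)$ is $m$-good at $v_i$.} This is clear for $m=0$. Inside $H(m+1,i)$ we need an $m$-good set at each element above $v_i$. At $v_j$ with $j\le i$, take $H(m,j)$. At $a$ and $b$, take a vertex. At $s_j$ with $j\le i$, take any vertex if $m=0$, and otherwise an edge of colour $j$ in $H(m,j)$ with its ends. These are good by induction and (a).

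\emph{Claim 2: for $j>m$ and any $i$, no subgraph of $H(m,i)$ is $(m+1)$-good at $v_j$.} For $m=0$ this follows from (b). Suppose that $j>m+1$ and that $C\subseteq H(m+1,i)$ is $(m+2)$-good at $v_j$. Then $C$ contains a set that is $(m+1)$-good at $s_j$. By (b) it has an edge of colour $j$, so $j\le i$. Also $C$ contains a set $C'$ that is $(m+1)$-good at $v_{j-1}$. This set is connected, has an edge, and has no edge of colour $i$. So $C'$ lies in some $H(m,j')$, contradicting the induction hypothesis.

Let $K$ be $H(d+1,n)$ with a new least element $k_0$, and put $p(k_0):=v_n$. By (a) and Claim~1, every $\up k$ is $(d+1)$-good at $p(k)$. So $\mathcal M_p$ satisfies $\Ext$ and, by Lemma~\ref{lem:good}, all instances of $\EC$ of depth at most $d$. A set that is good at $v_{d+2}$ avoids $k_0$, so by Claim~2 no subset of $\up k_0$ is $(d+2)$-good at $v_{d+2}$. By Lemma~\ref{lem:bad}, $\mathcal M_p$ refutes an instance of $\EC$. By Proposition~\ref{prop:sound}, that instance is not derivable from $\Ext$ and the instances of depth at most $d$.
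\end{proof}

\end{document}
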